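\documentclass[12pt]{article}

\title{Topological classification of rational functions\\
and irreducibility of strata of Hurwitz spaces\\
{\Large (A sublinear Clebsch theorem)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{theorem}

\def\C{{\mathbb C}}
\def\CP{{\mathbb C}{\rm P}}
\def\cR{{\cal R}}
\def\cB{{\cal B}}
\def\eps{\varepsilon}
\def\g{\gamma}
\def\qed{{\hfill $\diamond$}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{conjecture}[proposition]{Conjecture}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
}

\begin{document}

\maketitle

\begin{abstract}
The space of rational functions of degree $n$ is stratified by the
ramification types of the critical values. The components of the strata
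are well understood when at most two critical values are degenerate.
We allow any number of degenerate values and prove that $\eps n$ simple
critical values force the indecomposable functions to form exactly one
component, provided that the local degrees are at most $\eps^Cn$ and satisfy
a coprimality condition. Here $C$ is an absolute constant, and $\eps$ can be
as small as a negative power of $n$. The proof identifies the components
with Hurwitz orbits in a free group, and uses a relation between divisors
on the Hurwitz space to find degenerations in every component.
\end{abstract}

\section{Introduction}

\subsection{Statement of the problem}

This paper deals with a question that goes back to Clebsch and Hurwitz:

{\it Is a rational function determined, up to deformation, by its local
degrees at the preimages of its critical values?}

Fix a set $T=\{t_1,\dots,t_r\}\subset\CP^1$ and put $Y=\CP^1\setminus T$.
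A {\em passport} of degree $n$ is a list $\pi=(\pi_1,\dots,\pi_r)$ of
partitions of $n$. Let $\cR_\pi$ be the space of rational functions,
up to a change of the variable, whose local degrees over $t_j$ are the parts
of $\pi_j$ and whose critical values in $Y$ are simple. If the partitions
have $N$ parts in all, then the number of these simple values is
\begin{equation}\label{Eq:s}
s=N-(r-2)n-2.
\end{equation}

The Lyashko--Looijenga map makes $\cR_\pi$ a finite covering of the space of
$s$-element subsets of $Y$. S.~Lando and D.~Zvonkine~\cite{LZ} expressed its
degree as an intersection index of the corresponding stratum of the Hurwitz
space. We ask whether this covering is connected. Functions in one component
are topologically equivalent, and when $T$ varies they sweep out one
irreducible component of the stratum. Compositions of functions of smaller
degrees fill entire components, so the question concerns {\em
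indecomposable} functions. For $s>0$ these are the functions with monodromy
group $S_n$.

The main earlier results are the following.
\begin{itemize}
\item Coverings without degenerate critical values were classified by
A.~Clebsch and A.~Hurwitz~\cite{Clebsch,Hurwitz}. P.~Kluitmann~\cite{Klu} and
S.~Natanzon~\cite{Nat} treated one degenerate value, and B.~Wajnryb~\cite{Waj}
treated two.
\item F.~Liu and B.~Osserman~\cite{LO} proved irreducibility for rational
functions with a single critical point over each critical value. See
\cite{CKT} for such coverings in higher genus, and \cite{KZ,JZ} for partial
results on polynomials.
\item For arbitrary ramification, Vik.~Kulikov~\cite{Kul} proved that
coverings with monodromy group $S_n$ form an irreducible family if they have
at least $3n-3$ simple branch points. This is a quantitative counterpart of
the Conway--Parker theorem~\cite{FV}; F.~Vetro~\cite{Vet} extended it to
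other targets. It never applies to rational functions, which have at most
$2n-2$ critical values.
\end{itemize}

We will use the first of these results in the following form.

\begin{theorem}[Kluitmann]\label{Thm:Klu}
The sequences of transpositions that generate $S_m$ and have a given length
and a given product form at most one orbit of the braid group. In other
words, a connected simply ramified covering of a disc is determined, up to
deformation, by the covering of the boundary and the number of critical
values.
\end{theorem}

Our result needs an arithmetic condition on the passport.

\begin{definition}
A passport of degree $n$ is {\em $\eps$-indivisible} if the following holds
whenever at most $\eps n$ parts are deleted from each $\pi_j$. No partition
becomes empty, the greatest common divisors $d_j$ of the remaining parts are
pairwise coprime, and at most two of them exceed $1$.
\end{definition}

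Some condition of this kind is necessary for existence. If $s>0$ and the
condition fails with nothing deleted, then every function in $\cR_\pi$ is a
composition (see Lemma~\ref{Lem:index}).

\begin{theorem}\label{Thm:main}
There is an absolute constant $C$ with the following property. Let
$0<\eps\le1/2$, and let $\pi$ be an $\eps$-indivisible passport of degree $n$
with $s\ge\eps n$ and with all parts at most $\eps^Cn$. Then the
indecomposable functions form exactly one connected component of $\cR_\pi$.
\end{theorem}

The number $r$ is arbitrary and $\eps$ may depend on $n$. If the local
degrees are at most $\sqrt n$, for instance, one can take $\eps=n^{-1/(2C)}$
for large $n$. To our knowledge, no bound sublinear in $n$ was known for
general passports even with three degenerate values. The theorem also asserts
that $\cR_\pi$ is nonempty; in prime degree this was recently proved for all
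passports with $s\ge0$ by J.~Song, H.~Wen, and Z.~Zhang~\cite{SWZ}.

\begin{example}
The passport $(2^{n/2},\,3^{n/3},\,4^{n/6}7^{n/21})$ has $s=n/21-2$. For
large $n$ divisible by $42$, the theorem applies with $\eps=1/30$.
\end{example}

As in~\cite{LZ}, one can also fix the {\em ramification data} $\kappa$, that
is, the parts greater than $1$, and let $n$ vary. Let $\sigma_j$ be the sum of
these parts over $t_j$, let $d$ be the sum of $l-1$ over all parts $l$, and put
$$
\nu(\kappa)=\max(d/2,\ \sigma_1,\dots,\sigma_r).
$$
No function of degree $n<\nu(\kappa)$ has the data $\kappa$. When the parts
are small compared with $\nu(\kappa)$, existence and uniqueness both hold
from degree $(1+o(1))\,\nu(\kappa)$ on.

\begin{corollary}
Let the parts of $\kappa$ be at most $L$, and let $0<\eps\le1/2$. If
$n\ge(1+2\eps)\nu(\kappa)+2$ and $n\ge\eps^{-C}L$, then the indecomposable
functions of degree $n$ with data $\kappa$ form exactly one component.
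\end{corollary}

Indeed, here $n-\nu(\kappa)\ge\eps n+1$. Hence $s\ge\eps n$, and every
partition has more than $\eps n$ parts equal to $1$.

\subsection{The basis of the approach}

The usual approach is to let braids on the critical values act on tuples of
permutations. We let braids act on the source sphere instead. Put
$$
F=\pi_1(Y,o)=\langle\g_1,\dots,\g_r\mid\g_1\cdots\g_r=1\rangle.
$$
Given a function $f$ and a point $x\in f^{-1}(o)$, choose a standard system
of loops from $x$ around the points of $f^{-1}(T)$. Their images are
conjugates of positive powers of the $\g_j$, and their product is $1$. We
call such a sequence a {\em closed string}.

\begin{theorem}\label{Thm:strings}
This construction is a bijection between the deformation classes of pairs
$(f,x)$ and the nonempty closed strings up to Hurwitz moves.
\end{theorem}

For closed target surfaces, the relation between continuous maps and ramified
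coverings was studied by A.~Edmonds~\cite{Edm} and by D.~Gabai and
W.~Kazez~\cite{GK}. Our proof uses systems of arcs, in the manner of
M.~Culler~\cite{Cul} and of M.~Magee and D.~Puder~\cite{MP}.

A closed string is {\em prime} if Hurwitz moves cannot turn it into a
concatenation of two nonempty closed strings. Geometrically, the function
cannot degenerate to a function on two spheres joined at a node outside
$f^{-1}(T)$. The next statement plays the role of Gabai's simple loop
theorem~\cite{Gab}.

\begin{theorem}\label{Thm:loop}
A prime string of degree $n$ with local degrees at most $L$ satisfies
$s^3\le12Ln^2$.
\end{theorem}

Its source is the relation
$\Psi_n=\frac1{2n(n-1)}\sum pq\,\Delta_{p,q}$ of~\cite{LZ} between the
hyperplane class and the boundary divisors of the Hurwitz space. The point is
that this relation can be evaluated on each component of a stratum
separately, without knowing what the components are.

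Thus a string with $s\ge\eps n$ breaks into many closed factors. These can be
conjugated independently, which allows us to assemble prescribed factors from
them. The simplest factor is a {\em trivial sheet}: a copy of the target
sphere attached to the source by two simple critical points. It remains to
show that a small number of trivial sheets is enough.

\begin{theorem}\label{Thm:stab}
There is an absolute constant $\alpha>0$ such that any two functions in
$\cR_\pi$, where the parts of $\pi$ are at most $L\le n$, can be deformed into
each other after adding $O(n^{1-\alpha}L^\alpha)$ trivial sheets to both.
\end{theorem}

Here and below all implied constants are absolute. Theorem~\ref{Thm:stab}
requires neither simple critical values nor indecomposability.

\subsection{What remains open}

Theorem~\ref{Thm:main} leaves out the passports that are nearly divisible or
have a part comparable to $n$. We have not optimized $C$, and we do not
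believe that a power of $n$ is the true threshold.

\begin{conjecture}
There is a number $s_0$ such that, for every passport with $s\ge s_0$, the
indecomposable functions form at most one component of $\cR_\pi$.
\end{conjecture}

Our method does not reach this statement, since it cuts the source along
curves whose length can be of order $\sqrt n$.

\subsection{Plan of the paper}

Section~2 contains the definitions and the proof of
Theorem~\ref{Thm:strings}. In Section~3 we study degenerations and prove
Theorem~\ref{Thm:loop}. In Section~4 we show how to split off a prescribed
factor. Theorems~\ref{Thm:stab} and~\ref{Thm:main} are proved in Section~5.

\section{Main definitions}

Adding a noncritical value to $T$ does not change the set of components of
$\cR_\pi$. We therefore assume throughout that $r\ge3$ and that there is no
ramification over $t_r$.

\subsection{Strings}

\begin{definition}
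A {\em string} is a finite sequence of elements of $F$, called {\em entries},
each conjugate to some $\g_j^l$ with $l\ge1$ (and $l=1$ if $j=r$). Such an
entry has {\em color} $j$, {\em exponent} $l$, and {\em type} $(j,l)$. A
string is {\em closed} if its product is $1$, and {\em generating} if its
entries generate $F$. We write $X\sim X'$ if two strings are related by the
{\em Hurwitz moves} $(a,b)\mapsto(b,b^{-1}ab)$ on adjacent entries and their
inverses.
\end{definition}

Concatenation is written as a product, and ${}^gX$ is obtained from $X$ by
replacing every entry $a$ with $gag^{-1}$. In a closed string the sum of the
exponents of color $j$ does not depend on $j$, as one sees by abelianizing
$F$. This sum is the {\em degree}. A closed string thus has a passport,
ramification data, and a number $s$ defined by~(\ref{Eq:s}). The degree and
$s+2$ are additive under concatenation. We put $E=(\g_1,\dots,\g_r)$.

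The following facts are standard, compare~\cite{Kul}. We use the first three
without further reference.

\begin{lemma}\label{Lem:moves}
{\rm(a)} Any subsequence of a string can be moved, unchanged, to its
beginning.

{\rm(b)} A closed block of consecutive entries can be moved to any place
without changing any entry. A closed string is equivalent to its cyclic
shifts.

{\rm(c)} If $X$ is closed and $R$ is generating, then $RX\sim R\,{}^gX$ for
all $g\in F$. If $X$ is closed and generating, then $X\sim{}^gX$.

{\rm(d)} Let $Q$ be a string with product $\g_j$. Mark some entries of type
$(j,1)$ in a string, and let the marks follow the Hurwitz moves. Replacing
each marked entry $g\g_jg^{-1}$ by ${}^gQ$ takes equivalent marked strings to
equivalent strings.
\end{lemma}

\paragraph{Proof.} An entry or a block can pass its neighbor in two ways:
either of the two is conjugated by the product of the other, or by its
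inverse. This gives (a) and (b). For closed $X$ it also gives
$X(a)\sim(a)X\sim{}^aX(a)$, which proves the first part of (c). For the second
part, if $(a)X'$ is closed then $(a)X'\sim{}^aX'(a)\sim(a)\,{}^aX'$. In (d),
every move can be performed with blocks in place of the marked entries. The
element $g$ is determined up to a power of $\g_j$, and this does not matter
because a string is equivalent to its conjugate by its own product. \qed

\subsection{Pointed functions}

The points of $f^{-1}(T)$ will be called {\em punctures}. The space of pairs
$(f,x)$ with $f\in\cR_\pi$ and $f(x)\in Y$ is a locally trivial fibration
over $Y$. A {\em class} is a connected component of a fiber. Classes can be
{\em transported} along paths in $Y$. A class over $o$ determines a closed
string up to equivalence, and transport along a loop conjugates this string.

Given two pointed functions over the same point, slit their sources near the
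base points, over the same short segment, and glue them crosswise. The result
is their {\em sum}, and its string is the concatenation of the two strings.
The sum is well defined on classes and commutes with transport. It is
commutative, and it is associative by Theorem~\ref{Thm:Klu}. Adding a trivial
sheet means taking the sum with the identity map, whose string is $E$.

\begin{lemma}\label{Lem:index}
The string of a function $f\in\cR_\pi$ generates a subgroup of index at most
$2n/(s+2)$ in $F$. If $s>0$, then the string is generating if and only if $f$
is indecomposable.
\end{lemma}

\paragraph{Proof.} Lift $f$ to the covering of $Y$ determined by the
subgroup. This gives $f=g\circ h$, where $g$ is ramified only over $T$ and
$\deg g$ is the index. The $s$ simple critical points are critical points of
$h$, so $s+2\le2\deg h$. Conversely, if $f=g\circ h$ with $\deg h>1$, then no
critical value of $g$ is simple for $f$. Hence $g$ is ramified only over $T$,
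and the string lies in a subgroup of index $\deg g$. \qed

\subsection{Strings classify functions}

Join $t_1,\dots,t_{r-1}$ to $t_r$ by {\em cuts} $I_1,\dots,I_{r-1}$, disjoint
apart from $t_r$, so that $\g_j$ crosses $I_j$ once and misses the other
cuts. Their complement $\Omega$ is a disc.

Call a map $\varphi:S^2\to\CP^1$ {\em admissible} if $\varphi^{-1}(T)$ is a
finite nonempty set of punctures, near each of which $\varphi$ has the form
$z\mapsto z^l$ in oriented coordinates. Since $Y$ is aspherical, every
nonempty closed string is the string of an admissible map. For the same
reason, two pointed admissible maps with equivalent strings are homotopic
through such maps, after a homeomorphism of the source.

Make $\varphi$ transverse to the cuts. Their preimage is the {\em picture} of
$\varphi$. It consists of circles and of arcs joining the punctures over
$t_1,\dots,t_{r-1}$ to those over $t_r$. The components of its complement are
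called {\em regions}. In a generic homotopy the picture changes by isotopies,
by births and deaths of small circles, and by {\em saddles}. A saddle is a
surgery along a simple path $\delta$ in a region, both ends of which are
mapped to the same side of the same cut. Every saddle can be realized by a
homotopy.

Suppose that the picture has no circles. Then each boundary component of a
region winds positively around $\partial\Omega$. We can therefore replace
$\varphi$ on each region by a simply ramified covering of $\Omega$. This gives
a rational function with the same string, and by Theorem~\ref{Thm:Klu} its
class depends only on the picture.

A saddle between two distinct arcs does not change this class. To see this,
fold $\delta$ onto a slit of $\Omega$, and fill the region cut along $\delta$
by simply ramified coverings of the slit disc. The middle of $\delta$ becomes
a simple critical point. Pushing its critical value along the slit and across
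the cut performs the saddle.

\paragraph{Proof of Theorem~\ref{Thm:strings}.}
If a picture contains circles, then some region is bounded both by a circle
and by arcs. A boundary component made of arcs runs along both sides of every
cut, so a saddle joins the circle to an arc. In this way we remove all the
circles. This proves surjectivity.

Injectivity is proved by induction on the degree. To each admissible map
$\varphi$ transverse to the cuts we assign a class $\zeta(\varphi)$ with the
same string as $\varphi$. Such a class is preserved by transport along the
images of loops in the source. It is therefore enough to define it for one
position of the base point; for the other positions we transport it along
the images of paths. We will show that $\zeta(f)$ is the class of $f$ when
$f$ is a rational function, and that $\zeta$ is a homotopy invariant.

Call a simple closed curve {\em splitting} if it misses the picture and has
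punctures on both sides. If there is no splitting curve, then every circle
bounds a disc without punctures. In this case we erase the circles and take
the class of the resulting picture. If $\beta$ is a splitting curve, we put
the base point on $\beta$. Its two sides give closed strings of smaller
degrees. These determine classes by induction, and $\zeta(\varphi)$ is their
sum.

This does not depend on $\beta$. Two disjoint splitting curves give three
closed strings $X_1,X_2,X_3$, of which the middle one may be empty. By
induction, the classes of $X_1X_2$ and $X_2X_3$ are the sums of the classes of
their factors, so both curves give the sum of the three classes. Two
intersecting splitting curves lie in one region, and both are disjoint from a
splitting curve parallel to a boundary component of this region. For a
picture without circles, Theorem~\ref{Thm:Klu}, applied to the region
containing $\beta$, shows that the sum is the class of the picture. In
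particular, $\zeta(f)$ is the class of $f$.

Circles bounding discs without punctures have no effect on $\zeta$. It remains
to consider a saddle along $\delta$. If some splitting curve misses $\delta$,
we use it both before and after the saddle. Suppose that there is none. If
$\delta$ joins two distinct arcs, then all circles can be erased, and we have
already seen that the class is preserved. Otherwise we may assume that one end
of $\delta$ lies on a circle, since a saddle from an arc to itself is inverse
to a saddle of this kind. Then $\delta$ cannot connect two components of the
graph formed by the arcs, so this graph is connected. Hence every circle
bounds a disc without punctures, and the saddle changes the arcs only by an
isotopy. \qed

\section{Degenerations}

In this section $X$ is a prime string of degree $n$, with $s>0$ and with
exponents at most $L$. We put $k=s+1$.

\subsection{A family with one moving critical point}

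\begin{lemma}\label{Lem:cluster}
The string $X$ is the string of a rational function with only one critical
point over $Y$. The local degree at this point is $k$.
\end{lemma}

\paragraph{Proof.} Consider the pictures without circles whose string is
equivalent to $X$. Since $X$ is prime, all their regions are discs. A region
of degree $m$ over $\Omega$ accounts for $m-1$ of the $s$ critical points.

Choose a picture and a region $U_0$ of the largest possible degree. Suppose
that another region $U$ has degree at least $2$, and make these choices so
that a path from $U$ to $U_0$ crosses as few arcs as possible. Let $e$ be the
first arc crossed, and $U'$ the region beyond it. As $U$ has degree at least
$2$, another arc borders $U$ over the same side of the same cut. Perform a
saddle between this arc and $e$. The regions are still discs, so $U'$ is
merged with a different region. This either enlarges $U_0$ or produces a
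region of degree at least $2$ closer to $U_0$, a contradiction.

Thus $U_0$ has degree $k$, and we map it to $\Omega$ as $z\mapsto z^k$. \qed

\medskip

Let $u$ be the value of the function at this critical point. Moving $u$ in
$Y$, we obtain a connected finite covering $\cB\to Y$, whose points are
functions with strings equivalent to conjugates of $X$.

Suppose that $u$ lies in a small disc around $t_j$. Let $U$ be the component
of the preimage of the disc that contains the moving critical point. Let
$l_1,\dots,l_p$ be the local degrees at the punctures in $U$, and let
$w_1,\dots,w_q$ be the degrees of its boundary circles. Then
$$
l_1+\dots+l_p=w_1+\dots+w_q\ge k.
$$
The complement of $U$ consists of $q$ discs. Capping the $i$th one by
$z\mapsto z^{w_i}$ gives a rational function ramified only over $T$. Denote
its degree by $n_i$, so that $\sum n_i=n$. With a base point in $U$, the
string takes the form
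\begin{equation}\label{Eq:bouquet}
(c^{l_1},\dots,c^{l_p})\,B_1\cdots B_q,
\end{equation}
where $c$ is conjugate to $\g_j$ and the block $B_i$ has product $c^{-w_i}$.
By~(\ref{Eq:s}), applied to the capped function, $B_i$ has $(r-2)n_i+1$
entries.

\begin{proposition}\label{Prop:identity}
Let $e_j$ be the average of $\sum_{i}n_i(n-n_i)/w_i$ over the fiber of $\cB$
above a point $u$ close to $t_j$. Then
$$
e_1+\dots+e_r=ns.
$$
\end{proposition}

\paragraph{Proof.} Choose the coordinate on the target so that
$\infty\notin T$. For $u\ne\infty$ a function $f\in\cB$ has simple poles
$z_1,\dots,z_n$, with residues $\rho_1,\dots,\rho_n$. Put
$$
\Phi(f)=\prod_{a<b}\frac{\rho_a\rho_b}{(z_a-z_b)^2}.
$$
Each factor is independent of the coordinate on the source. (On the Hurwitz
space, the divisor of $\Phi$ gives the relation of~\cite{LZ} quoted in the
introduction.)

As $u\to\infty$, exactly $k$ poles collide, with the local model
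$1/f=z^k+1/u$. Their mutual distances have order $|u|^{-1/k}$, and their
residues have order $|u|^{(k-1)/k}$. So $|\Phi|$ grows as $|u|$ to the power
$(k-1)+(k-1)(n-1)=ns$.

As $u\to t_j$, the source degenerates to a central sphere with $q$ spheres
attached, the $i$th of which carries $n_i$ poles. The smoothing parameter
$\tau_i$ of the $i$th node has order $|u-t_j|^{1/w_i}$; see~\cite{HM}. A factor
of $\Phi$ has order $1$ if both poles lie on the same sphere, and order
$|\tau_i\tau_{i'}|$ if they lie on spheres $i\ne i'$. So $|\Phi|$ behaves as
$|u-t_j|$ to the power $\sum n_i(n-n_i)/w_i$.

The product of $\Phi$ over the fiber of $\cB$ is therefore a rational function
of $u$ without zeroes or poles in $\C\setminus T$. The identity says that it
has as many zeroes as poles. \qed

\subsection{Proof of the bound for prime strings}

Since $X$ is prime, no nonempty proper subcollection of the numbers
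$l_1,\dots,l_p,-w_1,\dots,-w_q$ has sum zero. Otherwise the corresponding
entries and blocks of~(\ref{Eq:bouquet}) would form a closed subsequence.

\begin{lemma}\label{Lem:prongs}
We have $q\le L$. If $q\ge2$, then $\sigma_j>k/2$.
\end{lemma}

\paragraph{Proof.} The first assertion is Lambert's bound~\cite{Lam}. Add up
the numbers one at a time, choosing a negative one exactly when the current
sum is positive. The sums before the successive steps are distinct, and the
positive ones are at most $L$. Hence at most $L$ steps are negative.

Now let $q\ge2$ and $w=\sum w_i$. The number of $l_a$ equal to $1$ is less than
$\min w_i\le w/2$. So the other $l_a$ add up to more than $w/2\ge k/2$. \qed

\paragraph{Proof of Theorem~\ref{Thm:loop}.}
Let $X$ be a prime string of the least degree with $s^3>12Ln^2$. We have
$\sum\sigma_j\le2d\le4n$. By Lemma~\ref{Lem:prongs}, at most $8n/k$ of the
numbers $e_j$ are nonzero, so one of them is at least $sk/8$. Hence there is a
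decomposition~(\ref{Eq:bouquet}) with $2\le q\le L$ and an index $i$ such that
\begin{equation}\label{Eq:heavy}
\frac{n_i}{w_i}\ge\frac{s^2}{8Ln}.
\end{equation}

Take $l_1,l_2,\dots$ until their sum first reaches $w_i$. Suppose that $v$ of
them are used and that the excess is $l$. Then $v\le w_i$ and $0<l<L$. Bring
these $v$ entries together with $B_i$, and replace the resulting block by its
product $c^l$. The new closed string $X'$ has degree $n-n_i$ and exponents at
most $L$. By~(\ref{Eq:s}) it has $s'=s-v$. It is prime, because Hurwitz moves
splitting $X'$ could be performed with the block in place of $c^l$ and would
split $X$. By the minimality of $n$,
$$
s-w_i\le s'\le\bigl(12L(n-n_i)^2\bigr)^{1/3}
<s\Bigl(1-\frac{n_i}n\Bigr)^{2/3}\le s-\frac{2sn_i}{3n}.
$$
Thus $n_i/w_i<3n/(2s)$. Together with~(\ref{Eq:heavy}) this gives
$s^3<12Ln^2$, a contradiction. \qed

\section{Splitting off a prescribed factor}

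\subsection{The main proposition}

A {\em run} is a string $(\g_p,\g_{p+1},\dots,\g_q)$. A {\em brick} is either
a single entry or a conjugate of a run. We count bricks rather than entries
in order to obtain bounds independent of $r$.

\begin{proposition}\label{Prop:extract}
There is an absolute constant $A\ge2$ with the following property. Let $D\ge2$,
and let $X$ be a closed generating string of degree $n$, with $s\ge n/D$ and
with exponents at most $n/D^A$. Let $W$ be a concatenation of at most $D$
bricks. Suppose that every type present in $W$ occurs at least $n/D$ times
in $X$. Then $X\sim WX'$ for some string $X'$.
\end{proposition}

\paragraph{Proof.} Put $L=n/D^A$; note that $n\ge D^A$. We will use an
auxiliary constant $B$. The exponents hidden in $D^{O(1)}$ depend on neither
$A$ nor $B$. We choose $B$ large compared with these exponents, and $A$ large
compared with $B$.

\medskip\noindent
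{\em Step 1. A reserve of closed factors.}
Decompose $X$ into prime factors, with degrees $n_i$ and numbers $s_i$. Call a
factor {\em dense} if $s_i+2\ge n_i/(2D)$. Theorem~\ref{Thm:loop} gives
$s_i+2\le5(Ln_i^2)^{1/3}$, so a dense factor has $n_i\le(10D)^3L$. The sum of
$s_i+2$ over the dense factors is at least $n/(2D)$, and $s_i+2\le2n_i$. Hence
there are at least $D^{A-4}/4000$ dense factors.

By Lemma~\ref{Lem:index}, a dense factor generates a subgroup of index at most
$4D$. Enlarging a subgroup at least halves its index, so some $1+\log_2(4D)$
or fewer factors generate $F$. We can therefore set aside $\lceil D^B\rceil$
dense factors, the {\em reserve}, so that the concatenation $R$ of the other
factors is generating. The total degree of the reserve is at most $n/(4D)$.

During the construction, factors of the reserve will be used up and added to
the rest of the string. That rest remains generating, so the unused factors
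can always be conjugated independently. Only $D^{O(1)}$ factors will be used.

\medskip\noindent
{\em Step 2. Elements supplied by the reserve.}
Represent a dense factor by a function $f$ with $o$ noncritical. Lift the paths
from $o$ to $t_1,\dots,t_r$ that define the $\g_j$, starting from a point
$x\in f^{-1}(o)$. Let $l_j(x)$ be the local degree at the end of the $j$th lift.
The sum $\sum_x1/l_j(x)$ is the number of punctures over $t_j$, whence
$$
\sum_x\Bigl(2-\sum_j\bigl(1-1/l_j(x)\bigr)\Bigr)=s_i+2\ge\frac{n_i}{2D}.
$$
Take a suitable $x$ as the base point, and complete the lifted paths to a
standard system. We see that, up to conjugation and equivalence, the factor
begins with $(\g_1^{l_1},\dots,\g_r^{l_r})$, where
\begin{equation}\label{Eq:spherical}
\sum_j(1-1/l_j)\le2-\frac1{2D}.
\end{equation}
In particular, at most three of the $l_j$ exceed $1$.

Call a color $j$ {\em bad} if $l_j>1$ for more than half of the reserve. There
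are at most five bad colors. For each factor, record the $l_j$ of the bad
colors, writing $\infty$ when $l_j>4D$. There are $D^{O(1)}$ possible records.
Let $(m_j)$ be the most frequent one, and let $J$ be the set of bad colors with
$m_j\ne1$. Let $G$ be the quotient of $F$ by the relations
$$
\g_j=1\quad(j\notin J),\qquad\g_j^{m_j}=1\quad(j\in J,\ m_j<\infty).
$$
Then $|G|\le4D$ by~(\ref{Eq:spherical}). Indeed, if $|J|=3$, the three numbers
$l_j$ define a spherical triangle group of order $2/(\sum_J1/l_j-1)\le4D$; so
none was replaced by $\infty$, and this group is $G$. If $|J|=2$, then $G$ is
cyclic and one of the $m_j$ is at most $4D$. If $|J|\le1$, then $G$ is trivial.

Say that $g\in F$ has {\em cost} at most $m$ if a concatenation of at most $m$
unused factors of the reserve, suitably conjugated, is equivalent to a string
$PP'$ in which $P$ has product $g$. The cost is invariant under conjugation and
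inversion, and the costs of factors add up to a bound for the cost of a
product. Each defining relator of $G$ has cost $1$ and can be supplied by
$D^{B-O(1)}$ different factors, so the supply is never exhausted. The product
of a run that avoids $J$ has cost at most $4$, since one factor contains this
run with at most three entries missing.

It follows that {\em a word of length $\ell$ in the $\g_j^{\pm1}$ that is
trivial in $G$ has cost $O(D\ell)$}. To see this, first delete the letters with
colors outside $J$. The ordered product of the $\g_j$ with $j\in J$ has cost
$O(1)$, by what we said about runs. For $|J|\le2$ the claim is now immediate.
For $|J|=3$, the Cayley graph of $G$ lies on a sphere, and its $2|G|+2$ faces
are bounded by this product and by the relators $\g_j^{m_j}$. Our word is a
closed path in this graph. It decomposes into at most $\ell$ simple loops, each
of which bounds a union of faces.

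\medskip\noindent
{\em Step 3. A closed factor with an entry of a given type.}
Let $(j,l)$ be a type present in $W$; then $l\le D$. We claim that, using
$D^{O(1)}$ factors of the reserve, we can split off from $R$ a closed string
$V$ containing an entry of this type. The string $V$ will take at most $4D$
entries from $R$, and the operation will be repeated $D^{O(1)}$ times. So $R$
always contains at least $n/(2D)$ entries of the type.

Take a picture of $R$ without circles; it has at most $n$ regions. Draw a tree
with one vertex in each region and with each edge crossing one arc. Join every
puncture to the vertex of an adjacent region. The contour of the resulting
tree gives a standard system of loops, in which the entries of type $(j,l)$
are
$$
g_1\g_j^lg_1^{-1},\ g_2\g_j^lg_2^{-1},\ \dots,\qquad
\sum_a|g_a^{-1}g_{a+1}|\le2n.
$$
Here $g_a$ is the word read along the tree and $|\cdot|$ is the word length.
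Divide these entries into consecutive groups of $|G|^2$. In some group all the
words $g_a^{-1}g_b$ have length $D^{O(1)}$. Within this group choose $|G|$
entries for which the $g_a$ have the same image in $G$. By Step~2, these
entries are conjugate to one another by elements of cost $D^{O(1)}$.

To replace an entry $y$ by $gyg^{-1}$, insert after it a closed string $PP'$
from the reserve, with $P$ of product $g^{-1}$, and move $y$ through $P$. No
other entry changes. In this way we make all the chosen entries equal to the
same element $y$. Now $y^{|G|}$ is conjugate to a word of length at most $4D^2$
that is trivial in $G$. So the reserve supplies a string $P$ with product
$y^{-|G|}$. The subsequence $V=(y,\dots,y)P$ is closed, and we split it off.
What remains of $R$ and of the used factors is the new $R$.

\medskip\noindent
{\em Step 4. Assembling $W$.}
Assign a factor of the reserve to each brick of $W$ that is a conjugate of a
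run. After conjugation, it contains all but at most three entries of the brick,
in the right order. At most $3D$ entries of $W$ remain to be found. For each of
them, split off $\lceil4D\rceil$ strings $V$ as in Step~3.

The string $R$, together with one more factor of the reserve, generates a
subgroup of index at most $4D$. By returning to it at most $\log_2(4D)$ of the
strings $V$, we make it generating. Each missing entry of $W$ still has a string
$V$ of its own, and these strings can now be conjugated independently. Conjugate
each one so that it contains the required entry, and insert it at the required
place. Then $W$ is a subsequence of our string, and we move it to the beginning.
\qed

\subsection{Realizing ramification data in a small degree}

From now on $\alpha=1/A$. For $n\ge L$ we write
$$
\eta(n)=n^{1-\alpha}L^\alpha,\qquad\mbox{so that}\quad
\eta(n)\ge\sqrt{Ln}\ge L.
$$

In the string $E^l$, move the $l$ entries $\g_j$ to the beginning and replace
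them by the single entry $\g_j^l$. Denote the result by $Z_{j,l}$. For
ramification data $\kappa$, regarded as a multiset of types, put
$$
Z_\kappa=E\prod_{(j,l)\in\kappa}Z_{j,l}.
$$
This is a closed generating string with data $\kappa$, of degree at most
$4\nu(\kappa)+1$.

\begin{proposition}\label{Prop:exist}
Let $\kappa$ have exponents at most $L$, and let $n\ge\max(L,\nu(\kappa))$.
Then there is a closed generating string with data $\kappa$ of degree at most
$\nu(\kappa)+O(\eta(n))$.
\end{proposition}

\paragraph{Proof.} Take such a string $X$ of the least degree $N$; then
$N\le5n$. If $N\le2^AL$ there is nothing to prove. Otherwise put
$D=(N/L)^\alpha\ge2$, and suppose that $N-\nu(\kappa)\ge N/D+1$. Then $s\ge N/D$,
and every type $(j,1)$ occurs at least $N/D$ times. Proposition~\ref{Prop:extract}
gives $X\sim EEX'$, and the string $EX'$ contradicts the minimality of $N$.
Hence $N-\nu(\kappa)<N/D+1=O(\eta(n))$. \qed

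\section{The classification}

\subsection{Stabilization}

We need three lemmas. In all of them the exponents are at most $L$.

\begin{lemma}\label{Lem:linear}
If $X$ and $X'$ are closed strings of degree $n$ with the same passport, then
$XE^{4n+1}\sim X'E^{4n+1}$.
\end{lemma}

\begin{lemma}\label{Lem:cut}
For a closed string $X$ of degree $n\ge10$ there is $m=O(\sqrt{Ln})$ such that
$XE^m\sim X_1X_2$, where $X_1$ and $X_2$ are closed and have degrees at most
$0.6n+m$.
\end{lemma}

\begin{lemma}\label{Lem:halve}
Any ramification data can be divided into two parts whose values of $d$, and of
each $\sigma_j$, differ by at most $L$.
\end{lemma}

We first derive the theorem from them.

\paragraph{Proof of Theorem~\ref{Thm:stab}.}
Fix $L$. Let $b(n)$ be the least number $b$ such that $XE^b\sim X'E^b$ for all
closed strings $X,X'$ of degree at most $n$ with the same passport and with
exponents at most $L$. We show that $b(n)=O(\eta(n))$ for $n\ge L$. When $n/L$
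is bounded this is Lemma~\ref{Lem:linear}, so assume that $n/L$ is large.

Lemma~\ref{Lem:cut} turns $X$ and $X'$ into $X_1X_2$ and $X'_1X'_2$. Choose a
type-preserving bijection between their entries of exponent greater than $1$.
Let $\kappa_{pq}$ consist of the types of those entries of $X_p$ that are matched
with entries of $X'_q$. Divide $\kappa_{pq}$ into parts $\kappa_{pq}^+$ and
$\kappa_{pq}^-$ by Lemma~\ref{Lem:halve}. Then
$$
\nu(\kappa_{p1}^\pm\cup\kappa_{p2}^\pm)\le{\textstyle\frac12}\deg X_p+L.
$$
By Proposition~\ref{Prop:exist}, these data are realized by closed strings
$X_p^\pm$ of degree at most $\frac12\deg X_p+O(\eta(n))$. In the same way realize
$\kappa_{1q}^\pm\cup\kappa_{2q}^\pm$ by strings $X_q^{\prime\pm}$. Now pass from
$X_1X_2$ to $X'_1X'_2$ by six replacements of closed factors:
$$
\begin{array}{ll}
X_1\to X_1^+X_1^-, & X_2\to X_2^+X_2^-,\\[3pt]
X_1^+X_2^+\to X_1^{\prime+}X_2^{\prime+},\qquad &
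X_1^-X_2^-\to X_1^{\prime-}X_2^{\prime-},\\[3pt]
X_1^{\prime+}X_1^{\prime-}\to X'_1, & X_2^{\prime+}X_2^{\prime-}\to X'_2.
\end{array}
$$
The total degree never exceeds $n+O(\eta(n))$. The two sides of each replacement
have the same ramification data, and their degrees are at most
$0.6n+O(\eta(n))\le0.7n$. So all seven strings become equivalent when completed
by copies of $E$ to a common degree $n+O(\eta(n))+b(0.7n)$. Thus
$$
b(n)\le b(0.7n)+O(\eta(n)).
$$
Summing a geometric progression gives $b(n)=O(\eta(n))$. The assertion about
functions follows from Theorem~\ref{Thm:strings}. \qed

\paragraph{Proof of Lemma~\ref{Lem:linear}.}
Let $c^l$ be an entry of $X$, with $c$ conjugate to $\g_j$ and $l>1$. Conjugate
$E^l$, bring it to a form beginning with $l$ entries $c$, and insert it after
this entry. Since $c^l$ commutes with $c$, Hurwitz moves put the $l$ entries $c$
in its place. They are then followed by a conjugate of $Z_{j,l}$. Do this for all
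entries, and keep one more copy of $E$ in order to undo the conjugations. We get
$XE^m\sim X_0Z_\kappa$, where $m=\deg Z_\kappa\le4n+1$, and $X_0$ has degree $n$
and all exponents $1$. By Theorems~\ref{Thm:Klu} and~\ref{Thm:strings},
$X_0\sim E^n$. The same holds for $X'$. \qed

\paragraph{Proof of Lemma~\ref{Lem:cut}.}
We use the edge separator theorem of~\cite{DDSV}: a planar graph with $N\ge2$
vertices of valency at most $\Delta$ has $O(\sqrt{\Delta N})$ edges whose removal
leaves no component with more than $2N/3$ vertices.

Represent $X$ by a function $f$. Draw on the target a tree $\Theta$ with leaves
$t_1,\dots,t_r$ and trivalent inner vertices, avoiding the other critical values.
Its preimage $\Gamma$ consists of $n$ copies of $\Theta$ that meet at critical
points. Call a leaf of a copy {\em essential} if it is a critical point or lies
over $t_r$. There are at most $5n$ essential leaves in all. In each copy contract
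the branches without essential leaves, and suppress the bivalent inner vertices.
Subdividing multiple edges, we get a planar graph with $O(n)$ vertices of valency
at most $\max(3,L)$.

A bounded number of applications of the separator theorem cuts this graph into
components with at most $n/10$ vertices. Grouping the components, we divide
$\Gamma$ at $m=O(\sqrt{Ln})$ points into two parts, each containing at most $0.6n$
punctures over $t_r$. These parts are separated by a union of disjoint simple
closed curves that meets $\Gamma$ only at the $m$ points.

Just after each crossing, attach a trivial sheet. Lead the curve through this sheet
along a simple loop that crosses $\Theta$ once, through the same edge and in the
opposite direction. As the complement of $\Theta$ is a disc, the image of each new
curve is contractible in $Y$. The curves therefore cut $XE^m$ into closed factors.
We collect the factors of the two parts into $X_1$ and $X_2$. Counting the
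punctures over $t_r$ bounds their degrees. \qed

\paragraph{Proof of Lemma~\ref{Lem:halve}.}
Arrange the exponents of one color in decreasing order, and give them alternately
to the two parts. The resulting sums of $l$, and also those of $l-1$, differ by at
most $L$. Treat the colors one after another, each time starting with the part
that currently has the smaller $d$. \qed

\subsection{Proof of the main theorem}

Let $\pi$ satisfy the hypotheses of Theorem~\ref{Thm:main}, and put $D=1/\eps$ and
$L=n/D^C$. Some partitions may have no parts equal to $1$, so we need a substitute
for the trivial sheet.

Call a type {\em frequent} if its exponent is at most $2D$ and it occurs at least
$n/(16D^2)$ times in $\pi$. Call a string {\em good} if it is a concatenation of
$D^{O(1)}$ bricks whose entries all have frequent types. The hidden exponents will
not depend on $C$.

\begin{lemma}\label{Lem:Q}
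There are a set $J$ of at most three colors and good strings $Q_j$ with product
$\g_j$, for $j\in J$, such that the types $(j,1)$ with $j\notin J$ are frequent.
\end{lemma}

\paragraph{Proof.} A partition $\pi_j$ has at most $n/(2D)$ parts greater than $2D$,
and at most $n/(8D)$ other parts that are not frequent. By $\eps$-indivisibility,
each color has frequent exponents. Moreover, their greatest common divisors $d_j$
are pairwise coprime, and at most two of them exceed $1$.

Let $m_j$ be the least frequent exponent of color $j$, and let
$J=\{j: m_j>1\}$. For $j\in J$ the partition $\pi_j$ has at most $n/m_j+n/(8D)$
parts. Since $s\ge n/D$, formula~(\ref{Eq:s}) gives
$$
\sum_{j\in J}\Bigl(1-\frac1{m_j}-\frac1{8D}\Bigr)\le2-\frac1D.
$$
Each summand is at least $7/16$, so $|J|\le4$. Hence the $m_j$
satisfy~(\ref{Eq:spherical}), and in fact $|J|\le3$. If $|J|<2$, enlarge $J$ to two
colors different from $r$.

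If $|J|=3$, take the quotient map of the sphere by the triangle group with orders
$m_j$, ramified over the $t_j$ with $j\in J$. Its degree is at most $4D$. If $|J|=2$,
take the cyclic covering of degree $m=\prod_Jm_j$ ramified over these two points,
and split each of its two entries $c^m$ into entries $c^{m_j}$. In both cases the
function is unramified over a disc containing the points of a run that avoids $J$,
and each lift of this disc gives a brick. We obtain a good closed string. Among its
bricks are conjugates of the $\g_j^{m_j}$ with $j\in J$, and of the at most four
maximal runs that avoid $J$.

Call $g\in F$ good if both $g$ and $g^{-1}$ are products of good strings. A product
of $D^{O(1)}$ conjugates of good elements is good. We have just shown that the
$\g_j^{m_j}$ and the products of the maximal runs are good. If $j\in J$ and $(j,l)$
is frequent, then $\g_j^l$ is good, because
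$\g_j^{-l}=(\g_j^l)^{m_j-1}(\g_j^{-m_j})^l$. By B\'ezout's identity, with
coefficients reduced modulo $m_j$, the element $\g_j^{d_j}$ is good.

If $|J|=3$, then one of its colors has $d_j=1$, and that $\g_j$ is good. Let $i<j$
be the two remaining colors of $J$. The relation $\g_1\cdots\g_r=1$ shows that
$\g_i\g_j$ is good. The element $\g_i^{d_j}\g_j^{d_j}$ is a product of $d_j$
conjugates of $\g_i\g_j$, so $\g_i^{d_j}$ is good. As $d_i$ and $d_j$ are coprime,
$\g_i$ is good, and then so is $\g_j$. \qed

\paragraph{Proof of Theorem~\ref{Thm:main}.}
By Theorem~\ref{Thm:strings} and Lemma~\ref{Lem:index}, it suffices to show that the
closed generating strings with passport $\pi$ form exactly one equivalence class.

Let $Q$ be obtained from $E$ by replacing $\g_j$ with $Q_j$ for $j\in J$. It is good,
closed, and generating, and its degree $q$ is $D^{O(1)}$. Choose an integer
$b=O(\eta(n))=O(n/D^{\alpha C})$ that is at least $2$, at least $b(n)$, and at least
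the error term of Proposition~\ref{Prop:exist}. If $C$ is large, then
$$
bq\le\frac n{32D^2}.
$$
Suppose that the types of at most $b$ copies of $Q$ are removed from $\pi$. The
degree remains at least $n/2$, each frequent type still occurs at least $n/(32D^2)$
times, and $s$ remains at least $n/D-2bq\ge n/(2D)$.

\medskip\noindent
{\em Existence.} Remove the types of $Q^b$ from $\pi$. The resulting passport has
degree $n_0=n-bq$, and its ramification data satisfy $\nu\le n_0$. By
Proposition~\ref{Prop:exist}, after adding copies of $E$, these data are realized by
a closed generating string of degree exactly $n_0+b$. Its types are those of the
reduced passport together with those of $E^b$. For each $j\in J$, replace $b$ of its
entries of type $(j,1)$ by conjugates of $Q_j$ with the same products. The result is
a closed generating string with passport $\pi$.

\medskip\noindent
{\em Uniqueness.} Let $X$ and $X'$ be two such strings. For large $C$,
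Proposition~\ref{Prop:extract} applies with $W=QQ$ and with $D$ replaced by a
suitable $D^{O(1)}$. Split off two copies of $Q$ and return one, so that the
remainder is still generating. Repeating this $b$ times gives
$$
X\sim X_0Q^b,\qquad X'\sim X'_0Q^b,
$$
where $X_0$ and $X'_0$ have the same passport. Since $b\ge b(n)$, we have
$X_0E^b\sim X'_0E^b$.

On the left, mark the entries of $E^b$ with colors in $J$, and follow the marks
through this equivalence. On the right, some marks may lie in $X'_0$. For each such
mark, some copy of $E$ has an unmarked entry of the same type. Using another copy of
$E$, conjugate this copy so that the two entries become equal. Insert it, cyclically
shifted, next to the marked entry, exchange the two equal entries by a Hurwitz move,
and bring the copy back. In this way all the marks return to $E^b$.

Now substitute $Q_j$ for the marked entries of color $j$. By
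Lemma~\ref{Lem:moves}(d) we get $X_0Q^b\sim X'_0Q^b$, that is, $X\sim X'$. \qed

\end{document}
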